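# A short proof of the comparison between discrete and continuum Liouville first passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ang showed that the discrete and continuum Gaussian free fields on a square can be coupled so that their Liouville first passage percolation (LFPP) distances agree up to a factor $n^{o(1)}$. We give a short, self-contained proof. Both fields are sine series, and we give them the same Gaussian coefficients. A term-by-term estimate and one union bound show that the fields are uniformly close. The comparison of distances is then deterministic. We also obtain better error bounds, and we correct the original lower bound for pairs of very close points.

## 1. Introduction

### 1.1 Definitions

Write $|x|$ for the Euclidean norm on $\mathbb R^2$ and $\|x\|$ for the supremum norm. Let $[x]$ be the nearest lattice point to $x$, with halves rounded up in each coordinate, and let $[A]=\{[x]:x\in A\}$. For $n\ge2$ put
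$$B=[1,n-1]^2,\qquad \Lambda=B\cap\mathbb Z^2 .$$
The letters $C,c$ denote positive absolute constants that may change from line to line.

The zero-boundary *Gaussian free field* (GFF) on $[0,n]^2$ is $h=\sum_jX_jf_j$. Here the $X_j$ are independent standard Gaussians, and $(f_j)$ is any orthonormal basis of $H_0^1((0,n)^2)$ for the inner product $\frac1{2\pi}\int\nabla f\cdot\nabla g$. For $x\in B$, the average $h_1(x)$ of $h$ over the unit circle about $x$ is obtained by averaging the series term by term, with convergence in $L^2(\mathbb P)$. As usual we take the continuous version of $h_1$ [4, Section 3.1]. We use nothing about the GFF beyond this construction.

The *discrete GFF* $\eta$ on $\{0,\dots,n\}^2$ is the centered Gaussian field whose covariance is the Green function $G$ of simple random walk killed on leaving $\Lambda$. Put
$$\phi=\sqrt{\pi/2}\;\eta .$$

A *rectilinear polygon* is an open or closed region bounded by a simple closed curve made of finitely many horizontal and vertical segments. Finitely many holes are allowed, provided the boundary curves are disjoint. Throughout, $P$ is such a polygon with $\overline P\subset(0,1)^2$. For $\xi>0$ and $z,w\in nP$, define
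$$D_h(z,w)=\inf_\gamma\int_\gamma e^{\xi h_1(x)}\,|dx|,\qquad D^*(z,w)=\min_{v_0,\dots,v_m}\sum_{i=0}^m e^{\xi\phi(v_i)} .$$
The infimum is over piecewise $C^1$ paths from $z$ to $w$ in $n\overline P$. The minimum is over nearest-neighbor paths from $[z]$ to $[w]$ in $[nP]$, with $m=0$ allowed.

Thus $D_h$ is the continuum LFPP distance. The discrete LFPP distance $D_\eta(z,w)$ equals $D^*(z,w)$ if $[z]\ne[w]$, and equals $0$ otherwise. In particular,
$$D_\eta(z,w)\le D^*(z,w)\le D_\eta(z,w)+e^{\xi\phi([z])}.$$

### 1.2 The known result

The main theorem of Ang [1, Theorem 1.4] asserts that there is a coupling of $h$ and $\eta$ with the following two properties, for every $\zeta>0$.

First, for each open $U$ with $\overline U\subset(0,1)^2$, with superpolynomially high probability as $n\to\infty$,
$$\max_{v\in[nU]}|h_1(v)-\phi(v)|\le\zeta\log n. \tag{1}$$
Second, for each $\xi$ and $P$, with polynomially high probability, for all $z,w\in nP$,
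$$n^{-\zeta}D_\eta(z,w)\le D_h(z,w)\le n^{\zeta}\big(D_\eta(z,w)+e^{\xi\phi([z])}\big). \tag{2}$$

**A necessary correction.** The lower bound in (2) cannot hold for literally all pairs, under any coupling. Let $z$ and $w$ approach the same interior point of $nP$ from two different rounding cells. Then $D_h(z,w)\to0$ because $h_1$ is continuous, while $D_\eta(z,w)$ is a fixed positive number. This does not affect the applications in [1]. Our theorem gives a two-sided estimate valid for all pairs, and so also identifies the pairs for which the printed inequality holds.

To my knowledge, Ang's is the only previous proof, and later papers such as [5] refer to it. It has four ingredients:

- Sheffield's description of the discrete GFF as a projection of the GFF onto piecewise affine functions [7, Section 4.3].
- Logarithmic asymptotics for the discrete Green function [6] and for the variance of circle averages [4], whose leading terms cancel.
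- The Gaussian concentration inequality.
- The comparison of lattice and continuum paths by Ding and Gwynne [3, Proposition 3.16]. This passes through a third field, the white-noise approximation. It needs a continuity estimate for that field and a comparison of that field with circle averages [3, Lemmas 3.4 and 3.7].

### 1.3 What is new

**Theorem 1.** *For each $n\ge2$ there is a coupling of $h$ and $\eta$ such that the random variable*
$$\Delta=\sup\big\{|h_1(x)-\phi(v)| : x\in B,\ v\in\Lambda,\ \|x-v\|\le2\big\}$$
*has the following properties.*

**(a)** *For all $t\ge1$, we have $\mathbb P[\Delta>t]\le Cn^2e^{-ct^2}$.*

**(b)** *For each $P$ and all $n\ge n_0(P)$, the following holds for all $\xi>0$ and all $z,w\in nP$. With $\delta=\min(1,|z-w|)$,*
$$\tfrac1{10}\,e^{-\xi\Delta}\,\delta\,D^*(z,w)\le D_h(z,w)\le 4\,e^{\xi\Delta}\,\delta\,D^*(z,w).$$

**Corollary 2 (Ang's theorem).** *Fix $\xi,U,P$ and $0<\varepsilon<\zeta$. Under this coupling, with superpolynomially high probability as $n\to\infty$:*

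1. *The bound (1) holds, and the upper bound in (2) holds for all $z,w\in nP$.*
2. *The lower bound in (2) holds whenever $[z]=[w]$ or $|z-w|\ge n^{-\zeta+\varepsilon}$. It fails whenever $[z]\neq[w]$ and $|z-w|<n^{-\zeta-\varepsilon}$.*
3. *For all $z,w\in nP$, we have $n^{-\zeta}D_\eta(z,w)\le D_h(z,w)+e^{\xi\phi([z])}$.*

The main contribution is the proof, which uses none of the four ingredients above. Its only probabilistic estimate is the tail bound for a single Gaussian variable.

The conclusion is also stronger. The field estimate holds at every interior vertex, with absolute constants. The distance comparison holds with superpolynomially high probability. Taking $t$ to be a large multiple of $\sqrt{\log n}$ improves the error factor from $n^{\zeta}$ to $e^{O(\sqrt{\log n})}$, with polynomially high probability.

Coupling lattice and continuum fields through their Fourier coefficients is a known device; Bauerschmidt and Hofstetter [2, Section 3] use it on the torus. The dyadic argument in Section 2.3 is Kolmogorov's chaining. Converting between curves and lattice paths once the field is controlled at unit scale is also the idea behind [3, Proposition 3.16].

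## 2. The fields: proof of Theorem 1(a)

### 2.1 The coupling

Let $\Theta=\frac\pi n\{1,2,\dots\}^2$ and $\Theta_0=\Theta\cap(0,\pi)^2$. For $\theta\in\Theta$ put
$$s_\theta(x)=\sin(\theta_1x_1)\sin(\theta_2x_2),\qquad \hat\theta=\big(2\sin\tfrac{\theta_1}2,\ 2\sin\tfrac{\theta_2}2\big).$$

The functions $\frac2ns_\theta$, $\theta\in\Theta$, form the orthonormal sine basis of $L^2([0,n]^2)$. They are Dirichlet eigenfunctions of minus the Laplacian, with eigenvalues $|\theta|^2$.

Those with $\theta\in\Theta_0$ restrict to the orthonormal discrete sine basis of $\ell^2(\Lambda)$. Averaging over the four lattice neighbors multiplies $s_\theta$ by $\frac12(\cos\theta_1+\cos\theta_2)=1-|\hat\theta|^2/4$. Since $s_\theta$ vanishes on the boundary of the square, it is an eigenvector of $G$ with eigenvalue $4/|\hat\theta|^2$.

Hence, if $(X_\theta)_{\theta\in\Theta}$ are independent standard Gaussians, the two fields
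$$h=\frac{\sqrt{8\pi}}n\sum_{\theta\in\Theta}\frac{X_\theta}{|\theta|}\,s_\theta,\qquad\quad \phi=\frac{\sqrt{8\pi}}n\sum_{\theta\in\Theta_0}\frac{X_\theta}{|\hat\theta|}\,s_\theta \tag{3}$$
have the required laws. This is our coupling.

Each $s_\theta$ is a linear combination of the plane waves $e^{i(\pm\theta_1x_1\pm\theta_2x_2)}$. Averaging over unit circles therefore multiplies it by $J(|\theta|)$, where $J(r)=\frac1{2\pi}\int_0^{2\pi}e^{ir\cos\alpha}\,d\alpha$ is the Bessel function of order zero. Thus
$$h_1(x)=\frac{\sqrt{8\pi}}n\sum_{\theta\in\Theta}X_\theta\,\frac{J(|\theta|)}{|\theta|}\,s_\theta(x),\qquad x\in B. \tag{4}$$

We use the classical bounds
$$|J(r)-1|\le r,\qquad |J(r)|\le3r^{-1/2}. \tag{5}$$
The first is immediate, and so is the second for $r\le1$. For $r>1$, write $J(r)=\frac2\pi\int_0^1\cos(ru)(1-u^2)^{-1/2}du$ and split the integral at $1-1/r$. The upper piece is at most $2r^{-1/2}$ in absolute value, by integrating $(1-u)^{-1/2}$. So is the lower piece, by the second mean value theorem, since there the weight $(1-u^2)^{-1/2}$ is increasing and at most $r^{1/2}$.

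### 2.2 Variances

**Lemma 3.** *For $x,y\in B$ and $v\in\Lambda$,*
$$\operatorname{Var}\big(h_1(x)-h_1(y)\big)\le C|x-y|,\qquad \operatorname{Var}\big(h_1(v)-\phi(v)\big)\le C .$$

*Proof.* The squares of side $\pi/n$ whose upper right corners are the points of $\Theta$ tile the positive quadrant. So for every nonincreasing $F\ge0$,
$$\frac1{n^2}\sum_{\theta\in\Theta}F(|\theta|)\le\frac1{2\pi}\int_0^\infty F(r)\,r\,dr. \tag{6}$$

Let $d=|x-y|$. Since $|s_\theta(x)-s_\theta(y)|\le\min(2,|\theta|d)$, formulas (4)–(6) give
$$\operatorname{Var}\big(h_1(x)-h_1(y)\big)\le\frac C{n^2}\sum_{\theta\in\Theta}\min\big(|\theta|^{-3},d^2|\theta|^{-1}\big)\le C\int_0^\infty\min(r^{-2},d^2)\,dr=2Cd .$$

Next, by (3) and (4),
$$\operatorname{Var}\big(h_1(v)-\phi(v)\big)\le\frac{8\pi}{n^2}\sum_{\theta\in\Theta_0}\Big(\frac{J(|\theta|)}{|\theta|}-\frac1{|\hat\theta|}\Big)^2+\frac{8\pi}{n^2}\sum_{\theta\in\Theta\setminus\Theta_0}\frac{J(|\theta|)^2}{|\theta|^2}.$$
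For $\theta\in\Theta_0$ we have $|\theta-\hat\theta|\le|\theta|^3/24$ and $|\hat\theta|\ge2|\theta|/\pi$. Therefore
$$\Big|\frac{J(|\theta|)}{|\theta|}-\frac1{|\hat\theta|}\Big|\le\frac{|J(|\theta|)-1|}{|\theta|}+\frac{|\theta-\hat\theta|}{|\theta|\,|\hat\theta|}\le1+\frac{\pi|\theta|}{48}\le2 .$$
The first sum has fewer than $n^2$ terms, so it contributes at most $32\pi$. In the second sum $|\theta|\ge\pi$, so each term is at most $9\min(1,|\theta|^{-3})$. Its contribution is bounded by a constant, by (6). ∎

### 2.3 The union bound

Let $x\in B$ and $v\in\Lambda$ satisfy $\|x-v\|\le2$. Put $x^{(k)}=2^{-k}\lfloor2^kx\rfloor\in B$, taking floors coordinatewise. Then $x^{(0)}\in\Lambda$ and $\|x^{(0)}-v\|\le2$. By continuity of $h_1$,
$$h_1(x)-\phi(v)=\big(h_1(x^{(0)})-\phi(v)\big)+\sum_{k\ge1}\big(h_1(x^{(k)})-h_1(x^{(k-1)})\big).$$

Number the terms on the right $k=0,1,2,\dots$. As $x$ and $v$ vary, term $k$ ranges over at most $25\cdot4^kn^2$ centered Gaussian variables. By Lemma 3, each has variance at most $C2^{-k}$.

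The numbers $\frac t4(\frac34)^k$, $k\ge0$, sum to $t$. So if $\Delta>t$, then for some $k$ one of these variables exceeds $\frac t4(\frac34)^k$ in absolute value. For $t\ge1$, the Gaussian tail bound gives
$$\mathbb P[\Delta>t]\le\sum_{k\ge0}50\cdot4^kn^2\exp\big(-ct^2(9/8)^k\big)\le Cn^2e^{-ct^2}.$$
The last step uses $t^2(9/8)^k\ge t^2+(9/8)^k-1$. This proves Theorem 1(a). ∎

## 3. The paths: proof of Theorem 1(b)

This section is deterministic. An *elbow* from $x$ to $y$ is a path made of one horizontal and one vertical segment, in either order and possibly degenerate. It has length at most $2\|x-y\|$, and it lies in the axis-parallel rectangle spanned by $x$ and $y$.

**Lemma 4.** *For $n\ge n_0(P)$, any $x,y\in nP$ with $\|x-y\|\le2$ are joined by an elbow in $nP$.*

*Proof.* Near any point, $P$ coincides with a set of the form $I\times I'$ or $(I\times\mathbb R)\cup(\mathbb R\times I')$, where $I,I'$ are intervals, possibly empty or unbounded. The second form occurs at reflex corners. By the Lebesgue number lemma, for large $n$ the set $nP$ coincides with a set of one of these forms on each rectangle with sides at most $2$. Apply this to the rectangle spanned by $x$ and $y$.

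Two points in a product of intervals are joined within it by either elbow. The only remaining case, up to exchanging $x$ and $y$, is the second form with $x_1\in I$ and $y_2\in I'$. There we use the elbow through $(x_1,y_2)$. ∎

Write $\Omega=nP$, and enlarge $n_0$ so that $\overline\Omega\subset B$, and hence $[\Omega]\subset\Lambda$. Put $\rho=e^{\xi h_1}$, $a=e^{\xi\phi}$ and $M=e^{\xi\Delta}$. By the definition of $\Delta$,
$$M^{-1}a(v)\le\rho(x)\le Ma(v)\qquad\text{for }x\in\overline\Omega,\ v\in[\Omega],\ \|x-v\|\le2. \tag{7}$$
We may assume $z\ne w$.

**Upper bound.** Suppose $x,y\in\Omega$ and $\|y-[x]\|\le3/2$. Then $\|x-y\|\le2$, and the elbow given by Lemma 4 stays within $\|\cdot\|$-distance $3/2$ of $[x]$. By (7),
$$D_h(x,y)\le2M\,\|x-y\|\,a([x]). \tag{8}$$
If $|z-w|\le1$, this gives $D_h(z,w)\le2M\delta\,a([z])\le2M\delta D^*(z,w)$.

Otherwise $\delta=1$. Let $v_0,\dots,v_m$ be a path attaining $D^*(z,w)$. Choose $p_i\in\Omega$ with $[p_i]=v_i$ and $p_0=z$, and put $p_{m+1}=w$. Applying (8) to each pair $p_i,p_{i+1}$ gives
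$$D_h(z,w)\le4M\sum_{i=0}^ma(v_i)=4MD^*(z,w).$$

**Lower bound.** Let $\gamma$ be a path from $z$ to $w$ in $\overline\Omega$, of Euclidean length $\ell\ge|z-w|$. Cut it into $m=\lceil\ell\rceil$ arcs $\gamma_1,\dots,\gamma_m$ of equal length $\sigma=\ell/m$. Then $\delta/2\le\sigma\le1$.

Put $p_0=z$ and $p_m=w$. For $0<i<m$, choose $p_i\in\Omega$ within distance $1/2$ of the terminal point of $\gamma_i$. Then $\|p_{i-1}-p_i\|\le2$, so an elbow in $\Omega$ joins $p_{i-1}$ to $p_i$. Rounding its points gives a nearest-neighbor path $\Gamma_i$ in $[\Omega]$ from $[p_{i-1}]$ to $[p_i]$, with at most five vertices.

Every $x\in\gamma_i$ is within $\|\cdot\|$-distance $3/2$ of both $p_{i-1}$ and $p_i$, and hence of every point of the elbow. It is therefore within $\|\cdot\|$-distance $2$ of every vertex of $\Gamma_i$. By (7),
$$\sum_{v\in\Gamma_i}a(v)\le5M\min_{\gamma_i}\rho\le\frac{5M}\sigma\int_{\gamma_i}\rho\,|dx| .$$
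Concatenating the paths $\Gamma_i$ gives
$$D^*(z,w)\le\frac{10M}\delta\int_\gamma\rho\,|dx|.$$
Taking the infimum over $\gamma$ completes the proof of Theorem 1. ∎

## 4. Proof of Corollary 2

Let $\kappa=\min(\zeta,\varepsilon/(3\xi))$. By Theorem 1(a), for large $n$ the event $\{\Delta\le\kappa\log n\}$ fails with probability at most $Cn^2e^{-c\kappa^2(\log n)^2}$. This is superpolynomially small.

On this event (1) holds, since $[nU]\subset\Lambda$ for large $n$. Also $M=e^{\xi\Delta}\le n^{\varepsilon/3}$, so $20M^2\le n^\varepsilon$ for large $n$. Theorem 1(b) then gives
$$n^{-\varepsilon}\,\delta\,D^*(z,w)\le D_h(z,w)\le n^{\varepsilon}\,\delta\,D^*(z,w)\qquad\text{for all }z,w\in nP .$$

Item 1 follows from $\delta\le1$ and $D^*\le D_\eta+e^{\xi\phi([z])}$. Item 2 follows because $D_\eta=0$ when $[z]=[w]$, and $D_\eta=D^*$ otherwise.

Item 3 follows from item 2 unless $0<|z-w|<1$. In that case Theorem 1(b) and (8) give
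$$D_\eta(z,w)\le\frac{10M}{\delta}\,D_h(z,w)\le20M^2e^{\xi\phi([z])}\le n^\zeta e^{\xi\phi([z])}.\qquad ∎$$

**Remark.** Ang uses his theorem to identify the discrete LFPP distance exponent [1, Theorem 1.5], and from it deduces the bound $d_\gamma\ge2+\gamma^2/2$ for the dimension of Liouville quantum gravity. That argument uses the lower bound in (2) only to bound distances between vertices of $[nK]$, for a compact set $K$ in the interior of $P$. For large $n$ these vertices lie in $nK'$, where $K'$ is a slightly larger compact set in the interior of $P$. Item 2 covers every pair of lattice points in $nP$. So those deductions go through with Corollary 2, on applying the continuum estimate to $K'$ in place of $K$.
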